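\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BM}{\mathbb{M}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\DA}{\mathbf{DA}}
\newcommand{\MM}{\mathbf{MM}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
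\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\MHM}{MHM}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\step}[1]{\medskip\noindent\underline{#1:}\par\nobreak\smallskip}

\title{Constructible $1$-motives over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct the motivic t-structure on constructible \'etale $1$-motives with integral coefficients over every noetherian scheme of finite dimension, prove full faithfulness theorems for the $\ell$-adic and Hodge realisations, and determine the dualisable objects of the rational heart.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a noetherian scheme of finite dimension and $\Lambda$ a subring of $\BQ$. Among \'etale motivic sheaves on $S$, the cohomological motives of proper relative curves generate the category $\DA^1_c(S,\Lambda)$ of constructible $1$-motives. For $\Lambda=\BQ$, and for $S$ excellent and admitting resolution by alterations, Pepin Lehalleur \cite[Theorem 4.1]{PL2} showed that this category has a motivic t-structure for which pullbacks and realisations are t-exact. We prove this for every $S$ and every $\Lambda$ (Theorem \ref{main} \ref{tstr}--\ref{exact}). We then go beyond exactness. Over schemes of finite type over $\BZ[1/\ell]$ or over a finitely generated field, the $\ell$-adic realisation of the heart becomes fully faithful after tensoring with $\BZ_\ell$ (Theorem \ref{main} \ref{tate}). Over a complex variety, the Hodge realisation is fully faithful on the whole triangulated category $\DA^1_c(S,\BQ)$, and we identify its image (Theorem \ref{main} \ref{hodge}).

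Objects of the heart $\MM^1_c(S,\Lambda)$ are Deligne $1$-motives on the strata of a stratification, and one can ask when a single stratum suffices. With rational coefficients, we show that an object is dualisable if and only if its $\ell$-adic realisation is lisse, if and only if it becomes a Deligne $1$-motive on a proper cover. Over a normal excellent base, these objects are exactly the $1$-motives over the function field with unramified Tate module (Theorem \ref{main} \ref{smooth}, \ref{normal}). The cover cannot be omitted: on a regular scheme of mixed characteristic, we construct a dualisable object of the heart which is not even a direct factor of a Deligne $1$-motive (Proposition \ref{example}). We do not decide whether this happens over a field of positive characteristic.

Over a perfect field the t-structure is due to Orgogozo \cite{Or} and, integrally, to Barbieri-Viale and Kahn \cite{BVK}. Vaish \cite{Va} obtained the rational t-structure over a base by a gluing method. The closest earlier result is that of Ruimy \cite{Ru}, who constructs the integral t-structure when $S$ is a $\BQ$-scheme or a Dedekind scheme. His restriction comes from a theorem of Haas \cite{Ha}, which identifies the dualisable objects of the rational heart with Deligne $1$-motives over such bases, assumed normal. Proposition \ref{example} shows that this identification fails for general regular schemes. Over a field, our full faithfulness results go back to Deligne \cite[10.1.3]{De3} (see also \cite{Vol}) and to Jannsen \cite{Ja2}; for $1$-motives and admissible variations over a smooth base, see \cite{Be}.

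Our proof uses neither the functor $\omega^1$ of \cite{PL1} nor Haas's theorem. We first compare motivic and $\ell$-adic morphism groups over schemes of finite type over $\BZ[1/\ell]$, and deduce the t-structure from this comparison. The geometric input, a semi-stable curve with regular total space combined with absolute purity, is taken from the proof of \cite[Lemma 4.5]{PL2}. As in \cite{Ru}, torsion is controlled by the rigidity theorem.

\section{Conventions}\label{conv}

Schemes are noetherian and of finite dimension, and $\Lambda$ is a subring of $\BQ$. Unlike \cite{PL1,PL2}, we index t-structures cohomologically. We write $M\in A*B$ if there is a distinguished triangle $A\ra M\ra B$; this operation is associative. The cone of multiplication by $n$ on $M$ is $M/n$, and $M_\BQ=M\otimes\BQ$.

We denote by $\DA(S,\Lambda)$ the stable $\infty$-category of \'etale motives, in the form of the h-motives of \cite[\S 5]{CD}. For $\Lambda=\BQ$ it is equivalent to the category used in \cite{PL1,PL2}. The twists of the motives $M(X)$ of smooth $S$-schemes generate the thick subcategory $\DA_c(S,\Lambda)$. We use the following results of \cite{CD}.
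\begin{itemize}
\item The six operations exist and satisfy localisation, proper base change and absolute purity (Theorem 5.6.2). For schemes of finite type over $\BZ$ they preserve $\DA_c$ (\S 6.2). Pullback along a finite radicial surjection is an equivalence.
\item \emph{Continuity.} If $S=\lim S_i$ with affine transition maps, then $\DA_c(S,\Lambda)=\colim\DA_c(S_i,\Lambda)$ (Theorem 6.3.9).
\item \emph{Coefficients.} The category $\DA_c(S,\Lambda)$ is the idempotent completion of $\DA_c(S,\BZ)\otimes\Lambda$. A morphism of motives is invertible if it is so rationally and modulo every prime (\S 5.4).
\item \emph{Rigidity.} For a prime $\ell$, the category $\DA(S,\BZ/\ell^r)$ is the derived category of \'etale sheaves of $\BZ/\ell^r$-modules on $S[1/\ell]$. If $M$ is constructible, then $M/\ell^r$ is a bounded constructible complex (Corollary 5.5.4, Theorem 6.3.11).
\end{itemize}
The $\ell$-adic realisation $R_\ell:\DA_c(S,\Lambda)\ra D^b_c(S[1/\ell],\Lambda\otimes\BZ_\ell)$ is given for $\Lambda=\BZ$ by $M\mapsto (M/\ell^r)_r$, and in general by extension of scalars \cite[\S 7.2]{CD}. It is monoidal and commutes with $f^*$ and $f_!$. A constructible $\BQ_\ell$-sheaf is called \emph{lisse} if its specialisation maps are isomorphisms.

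For $S$ of finite type over a subfield of $\BC$, we write $R_B$ for the Betti realisation \cite{Ay}; it commutes with pullbacks. For $S$ separated of finite type over $\BC$, we write $R_H:\DA_c(S,\BQ)\ra D^b(\MHM(S))$ for Tubach's realisation in mixed Hodge modules; it commutes with the six operations \cite{Tu}.

\section{Recollections on $1$-motives}

The results of this section are essentially known \cite{BVK,PL1,Ru}. We prove the integral statements in the form needed below.

\begin{defi}
The category $\DA^1_c(S,\Lambda)$ is the thick subcategory of $\DA_c(S,\Lambda)$ generated by the $f_*\Lambda$, for $f:X\ra S$ proper with fibres of dimension $\leq 1$.
\end{defi}

It contains $g_!\Lambda$ for every separated $g$ of finite type with fibres of dimension $\leq 1$. Indeed, by Zariski's main theorem the source of $g$ is locally an open subscheme of a finite $\BP^1_S$-scheme, and localisation applies. Hence $\DA^1_c$ is stable under pullbacks and under $h_!$ for $h$ separated and quasi-finite. It also satisfies continuity.

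\begin{lemma}\label{torsion}
Let $\ell$ be a prime not invertible in $\Lambda$. The bounded constructible complexes of $\ell$-power torsion sheaves on $S[1/\ell]$ form a thick subcategory of $\DA^1_c(S,\Lambda)$. It contains every motive $T$ killed by a power of $\ell$ for which $T/\ell$ is a bounded constructible complex.
\end{lemma}
\begin{proof}
The functor from such complexes to motives is fully faithful: reduce to the case where the target is a complex of $\BF_\ell$-modules, and use adjunction and rigidity. Its source is idempotent complete, so its image is thick. The image contains $T$, which is a direct factor of some $T/\ell^r$.

To see that it lies in $\DA^1_c$, it suffices by localisation to treat a local system of $\BF_\ell$-vector spaces. On a finite \'etale cover of degree prime to $\ell$, this becomes a successive extension of copies of $\Lambda/\ell$. We conclude with the trace.
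\end{proof}

A \emph{Deligne $1$-motive with torsion} over $S$ is a complex $\BM=[L\ra G]$ in degrees $0$ and $1$, where $L$ is an \'etale locally constant sheaf of finitely generated groups and $G$ is an extension of an abelian scheme by a torus. If $L$ is torsion-free, it is a \emph{Deligne $1$-motive}. Viewing $\BM$ as a complex of sheaves, we put
\[
\Phi(\BM)=\Sigma^\infty(\BM\otimes\Lambda)(-1).
\]
The Breen--Deligne resolution of $G$ by finite sums of sheaves $\BZ[G^n]$ \cite[Theorem 4.5]{Sch} shows that $\Phi(\BM)$ lies in $\DA(S,\Lambda)$ and that $\Phi$ commutes with pullbacks (compare \cite[\S 2]{Ru}). We write $\Phi(G)$ for $\Phi([0\ra G])$.

\begin{lemma}\label{phi}
The motive $\Phi(\BM)$ lies in $\DA^1_c(S,\Lambda)$, and $R_\ell\Phi(\BM)$ is a sheaf placed in degree $0$. If $L$ is torsion-free, this sheaf is the twisted Tate module $T_\ell\BM(-1)\otimes\Lambda$.
\end{lemma}
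\begin{proof}
We may take $\Lambda=\BZ$. On $S[1/\ell]$, multiplication by $\ell^r$ on $G$ is an \'etale covering. So $\Phi(\BM)/\ell^r$ is a bounded constructible complex, and the statements about $R_\ell$ will follow from the first one.

Let $f:C\ra S$ be a smooth projective curve with geometrically connected fibres, a section, and Jacobian $J$. The structure maps, the identity of $\Gm$, the Abel--Jacobi map and the Gysin map of the section give morphisms
\[
M(\Gm)\ra\BZ\oplus\Sigma^\infty\Gm,\qquad M(C)\ra \BZ\oplus\Sigma^\infty J\oplus\BZ(1)[2].
\]
They are invertible. This can be checked over algebraically closed fields, rationally and modulo each prime. Rationally it is Voevodsky's computation of the motive of a curve \cite[\S 3.4]{Voe}. Modulo $\ell$ it is the classical fact that the $\BZ/\ell$-torsors on $\Gm$ and on $C$ are classified by the characters of $\mu_\ell$ and of $J[\ell]$. Thus $\Phi(\Gm)\simeq\Lambda$ and
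\begin{equation}\label{curve}
f_*\Lambda\simeq\Lambda\oplus\Phi(J)[-1]\oplus\Lambda(-1)[-2].
\end{equation}

By noetherian induction we may assume $S$ integral and shrink it. By Lemma \ref{torsion}, the property $\Phi(\BM)\in\DA^1_c$ is invariant under isogeny. We may therefore treat lattices, tori and abelian schemes separately. After shrinking $S$, each is up to isogeny a direct factor of a Weil restriction of $\BZ^r$ or $\Gm^r$ along a finite \'etale cover, or of a Jacobian as above (see \cite{Ga} for finite fields). The lemma follows.
\end{proof}

\begin{theo}[{\cite{Or}, \cite[Propositions 3.6 and 3.7]{PL2}}]\label{orgogozo}
For any field $k$, the category $\CM_1(k)$ of Deligne $1$-motives up to isogeny is abelian of homological dimension $\leq 1$, and $\Phi$ induces an equivalence $D^b(\CM_1(k))\simeq\DA^1_c(k,\BQ)$.
\end{theo}

\begin{defi}\label{aisles}
Let $M\in\DA^1_c(S,\Lambda)$. We write $M\leq n$ (resp.\ $M\geq n$) if, for every prime $\ell$, the complex $R_\ell M$ lies in degrees $\leq n$ (resp.\ $\geq n$).
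\end{defi}

These conditions can be checked on the points of $S$. They are preserved by pullbacks, by extensions, and by $h_!$ for $h$ separated and quasi-finite. Since the rational Tate module is exact and faithful, for $\Lambda=\BQ$ over a field they define the standard t-structure of $D^b(\CM_1(k))$.

\begin{lemma}\label{modl}
Let $M\leq 0$ and $N\geq 0$. Assume that $\Hom(M_\BQ,N_\BQ)=0$, and that $\Hom(H^0(M/\ell),H^{-1}(N/\ell))=0$ for all primes $\ell$. Then $\Hom(M,N)=0$.
\end{lemma}
\begin{proof}
The group $\Hom(M,N)$ is torsion. Its $\ell$-torsion is a quotient of the group $\Hom_{\BF_\ell}(M/\ell,N/\ell[-1])$. This vanishes by assumption, because $M/\ell$ lies in degrees $\leq 0$ and $N/\ell$ in degrees $\geq -1$.
\end{proof}

\begin{prop}\label{field}
Over a field $k$, Definition \ref{aisles} gives a bounded t-structure on $\DA^1_c(k,\Lambda)$. Its heart consists of the objects $\Phi(\BM)$, with $\BM$ a Deligne $1$-motive with torsion.
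\end{prop}
\begin{proof}
Orthogonality follows from Theorem \ref{orgogozo} and Lemma \ref{modl}, and boundedness is clear on generators. Let $M\in\DA^1_c(k,\Lambda)$. By Theorem \ref{orgogozo} there is a morphism $\bigoplus_n\Phi(\BM_n)[-n]\ra M$, with finitely many Deligne $1$-motives $\BM_n$, whose cone $T$ is killed by an integer. By Lemma \ref{torsion}, $T$ is a complex of torsion Galois modules. Let $A$ and $B$ be the sums of the terms with $n\leq 0$ and $n\geq 1$. Then
\[
M\in A*B*\tau^{\leq 0}T*\tau^{\geq 1}T.
\]
Since $H^{-1}(B[1]/\ell)=0$, Lemma \ref{modl} gives $\Hom(\tau^{\leq 0}T,B[1])=0$. We can therefore exchange the two middle terms, which produces a truncation triangle.

If $M$ is in the heart, only $\BM_0=[u:L\ra G]$ occurs. Its Tate modules are torsion-free, so $T$ is a finite Galois module in degree $0$. Its order $m$ is invertible in $k$. Put $\BM'=[L'\ra G]$, where $L'=\{(x,g)\in L\times G: u(x)=mg\}$ maps to $G$ by the second projection. There are morphisms $\BM_0\ra\BM'\ra\BM_0$ with composite $m$. The first is injective with cokernel the finite Galois module $\BM_0/m$, and the second is a quasi-isomorphism. The class $T\ra\Phi(\BM_0)[1]$ of $M$ is killed by $m$, so it factors through a morphism of Galois modules $T\ra(\BM_0/m)(-1)$. Pulling back the extension $\BM'$ along $T(1)\ra\BM_0/m$ gives $\BM$ with $\Phi(\BM)\simeq M$.
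\end{proof}

\begin{lemma}\label{spread}
Let $M\in\DA^1_c(S,\Lambda)$.
\begin{enumerate}[label={\upshape(\roman*)}]
\item If $S$ is integral with generic point $\eta$, then on a dense open subset $M$ lies in $\Phi(\BM_a)[-a]*\dots*\Phi(\BM_b)[-b]$ for some $a\leq b$, where the $\BM_n$ are Deligne $1$-motives with torsion and $\BM_n=0$ whenever $H^n(M_\eta)=0$.
\item If $\Lambda=\BQ$, the set of $s\in S$ with $M_s\leq n$ (resp.\ $M_s\geq n$) is constructible.
\end{enumerate}
\end{lemma}
\begin{proof}
Deligne $1$-motives with torsion spread out, so (i) follows from Proposition \ref{field} and continuity. Their ranks are locally constant, which gives (ii).
\end{proof}

We will use (ii) as follows. Write $S=\lim S_i$ with $S_i$ of finite type over $\BZ$. A constructible subset of $S_i$ containing the image of $S$ contains the image of some $S_j$. So pointwise conditions of this kind which hold on $S$ already hold on some $S_j$.

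Finally, $t^1_{\MM}(S)$ denotes the t-structure of \cite{PL1}. It lives on the localising subcategory generated by $\DA^1_c(S,\BQ)$, and is generated by the objects $e_!\Phi(\BM)$ with $e:U\ra S$ \'etale and $\BM$ a Deligne $1$-motive over $U$.

\section{Constructible $1$-motives}

We can now state our results.

\begin{theo}\label{main}
Let $S$ be a noetherian scheme of finite dimension, $\Lambda$ a subring of $\BQ$, and $\ell$ a prime.
\begin{enumerate}[label={\upshape(\roman*)}]
\item\label{tstr} Definition \ref{aisles} gives a bounded t-structure on $\DA^1_c(S,\Lambda)$. For $\Lambda=\BQ$ it is the restriction of $t^1_{\MM}(S)$. We write $\MM^1_c(S,\Lambda)$ for its heart.
\item\label{strata} An object of $\DA^1_c(S,\Lambda)$ lies in the heart if and only if, on each stratum of some stratification of $S$, it is of the form $\Phi(\BM)$ with $\BM$ a Deligne $1$-motive with torsion.
\item\label{exact} All pullback functors and all $\ell$-adic realisations are t-exact, and the latter are jointly conservative. If $S$ is of finite type over a subfield of $\BC$, then $R_B$ is t-exact.
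\item\label{tate} Assume that $S$ is of finite type over $\BZ[1/\ell]$ or over a finitely generated field of characteristic $\neq\ell$. For $M,N\in\MM^1_c(S,\Lambda)$, the map
\[
\Hom(M,N[n])\otimes\BZ_\ell\ra\Hom(R_\ell M,R_\ell N[n])
\]
is bijective for $n=0$ and injective for $n=1$.
\item\label{hodge} Assume that $S$ is separated of finite type over $\BC$. Then $R_H:\DA^1_c(S,\BQ)\ra D^b(\MHM(S))$ is fully faithful. Its essential image consists of the complexes $H$ such that
\begin{itemize}
\item for all $s\in S(\BC)$ and all $n$, the Hodge types of $H^n(s^*H)$ lie in $\{0,1\}^2$;
\item on the strata of some stratification, the cohomology sheaves of the underlying complex are local systems admitting $\BZ$-lattices.
\end{itemize}
\item\label{smooth} Assume that $\ell$ is invertible on $S$, and let $M\in\MM^1_c(S,\BQ)$. The following are equivalent: {\upshape(a)} $M$ is dualisable in $\DA(S,\BQ)$; {\upshape(b)} $R_\ell M$ is lisse; {\upshape(c)} there are a proper surjection $\pi:X\ra S$ and a Deligne $1$-motive $\BM$ over $X$ with $\pi^*M\simeq\Phi(\BM)$.
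\item\label{normal} Assume moreover that $S$ is normal, connected and excellent, with function field $F$. Then the generic fibre is an equivalence from the dualisable objects of $\MM^1_c(S,\BQ)$ to the full subcategory of those $\BM\in\CM_1(F)$ for which the Galois action on $T_\ell\BM$ factors through $\pi_1(S)$.
\end{enumerate}
\end{theo}

\begin{proof}
We begin with the following form of \ref{tate}, which does not presuppose \ref{tstr}.

\begin{prop}\label{comparison}
Let $S$ be of finite type over $\BZ[1/\ell]$, and let $M,N\in\DA^1_c(S,\Lambda)$ satisfy $M_\BQ\leq 0$ and $N_\BQ\geq 0$. Then the map in \ref{tate} is bijective for $n\leq 0$ and injective for $n=1$.
\end{prop}

\step{Reduction to a vanishing statement}

For $M,N\in\DA_c(S,\BZ)$, put $C=\RHom(M,N)$. By rigidity, its derived $\ell$-adic completion $\widehat C$ is $\RHom(R_\ell M,R_\ell N)$. Define
\[
K^n_S(M,N)=H^n\Cone(C\otimes\BZ_\ell\ra\widehat C).
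\]
The map $C\otimes\BZ_\ell\ra\widehat C$ is invertible modulo every prime, so these groups are $\BQ$-vector spaces. They therefore extend to cohomological bifunctors on $\DA_c(S,\BQ)$, and for every $\Lambda$ we have a long exact sequence
\begin{equation}\label{les}
\cdots\ra\Hom(M,N[n])\otimes\BZ_\ell\ra\Hom(R_\ell M,R_\ell N[n])\ra K^n_S(M_\BQ,N_\BQ)\ra\cdots.
\end{equation}
Since $K^*_S$ is a functor of $C$, it inherits the adjunction isomorphisms for $(f^*,f_*)$ and $(f_!,f^!)$, as well as the Mayer--Vietoris sequences.

Until the end of the proof of Proposition \ref{comparison}, coefficients are rational. Let $\CP(S)$ be the class of $N\in\DA_c(S,\BQ)$ such that $K^n_S(M,N)=0$ for all $n\leq 0$ and all $M\leq 0$ in $\DA^1_c(S,\BQ)$. We have to show that $\CP(S)$ contains every $N\geq 0$. By Mayer--Vietoris it suffices to treat separated schemes, so all schemes in this proof are separated and of finite type over $\BZ[1/\ell]$.

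The classes $\CP$ are stable under extensions, direct factors and $[-1]$. By adjunction they are also stable under $f_*$ for any $f$, and under $h^!$ for any immersion $h$.

For $T$ integral with generic point $\tau$, put $K^n_\tau(M,N)=\colim_V K^n_V(M,N)$, where $V$ runs over the dense open subsets of $T$. By continuity this depends only on $M_\tau$ and $N_\tau$. We say that $N$ is \emph{generically in $\CP(T)$} if $K^n_\tau(M,N)=0$ for all $n\leq 0$ and all $M\leq 0$. Every object of $\CP(T)$ has this property.

\begin{lemma}\label{costalk}
Let $N\in\DA_c(S,\BQ)$. If $i^!N$ is generically in $\CP(T)$ for every integral closed subscheme $i:T\ra S$, then $N\in\CP(S)$.
\end{lemma}
\begin{proof}
Let $x\in K^n_S(M,N)$ with $n\leq 0$ and $M\leq 0$. Choose a closed subset $i:Z\ra S$, minimal among those outside of which $x$ vanishes. By localisation, $x$ comes from some $y\in K^n_Z(i^*M,i^!N)$. If $Z$ is not empty, the hypothesis applied to one of its components shows that $y$ vanishes on a nonempty open subset $V$ of $Z$. Then $x$ vanishes on $(S\setminus Z)\cup V$, contradicting minimality.
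\end{proof}

\begin{lemma}\label{generic}
Let $T$ be integral with generic point $\tau$. Then $N$ is generically in $\CP(T)$ if $N_\tau$ is a $1$-motive $\geq 0$, or if $N_\tau\simeq\BQ(-m)[-a]$ with $m\geq 2$ and $a\geq 1$.
\end{lemma}
\begin{proof}
We use the colimit of the sequences \eqref{les}. Let $k$ be the function field of $T$; it is finitely generated.

In the second case, the $\ell$-adic groups vanish in degrees $\leq 0$. The motivic groups vanish in all degrees. Indeed, over the perfect closure of $k$, the $1$-motives are generated by the $M(C)(-1)$ with $C$ smooth of dimension $\leq 1$, and the rational motivic cohomology of $C$ is zero in the negative weight $1-m$.

In the first case, d\'evissage reduces us to $M_\tau=\Phi(\BM)$ and $N_\tau=\Phi(\BM')$, where each of $\BM,\BM'$ is a lattice, a torus or an abelian variety. In negative degrees all groups vanish. In degree $0$, the colimit of the $\ell$-adic groups is the space of Galois equivariant maps between the rational Tate modules. This equals $\Hom(\BM,\BM')\otimes\BQ_\ell$. For distinct weights both sides are zero, for lattices and tori it is Galois descent, and for abelian varieties it is the theorem of Tate, Zarhin, Mori and Faltings \cite[Ch.~VI]{FW}, \cite[Ch.~XII]{MB}.

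It remains to see that $\Ext^1_{\CM_1(k)}(\BM,\BM')\otimes\BQ_\ell$ injects into the group of extensions of Galois representations. By the trace we may pass to a finite Galois extension of $k$, and so assume lattices and tori split. The only nonzero groups are then sums of copies of
\[
\Ext^1(\BZ,A)=A(k)_\BQ,\qquad\Ext^1(A,\Gm)=A^\vee(k)_\BQ,\qquad\Ext^1(\BZ,\Gm)=k^\times\otimes\BQ,
\]
and the maps in question are the Kummer maps. They are injective after tensoring with $\BQ_\ell$, because $A(k)$ and $A^\vee(k)$ are finitely generated and $k^\times$ is the product of a finite group and a free abelian group.
\end{proof}

\step{Degeneration of curves and proof of Proposition \ref{comparison}}

\begin{lemma}\label{regular}
Let $S$ be regular and connected.
\begin{enumerate}[label={\upshape(\roman*)}]
\item The motives $\BQ$ and $\BQ(-1)$ lie in $\CP(S)$. If $i:Z\ra S$ is closed and nowhere dense, then $i^!\BQ[2]\in\CP(Z)$.
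\item Let $f:X\ra S$ be a flat projective curve with geometrically connected fibres and with $X$ regular. Then $N=\Cone(\BQ\ra f_*\BQ)[1]$ is $\geq 0$ and lies in $\CP(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By absolute purity, the exceptional pullback of $\BQ$ to an integral closed subscheme of codimension $c$ is generically $\BQ(-c)[-2c]$. So (i) follows from Lemmas \ref{costalk} and \ref{generic}.

In (ii), we have $N\geq 0$ because the fibres are geometrically connected. We apply Lemma \ref{costalk} to $N$. For $T=S$ we use Lemma \ref{generic}. For $T\neq S$, let $f_T:X_T\ra T$ and $i_X:X_T\ra X$ be the base changes of $f$ and $i$. Then
\[
i^!N\in (f_{T*}\,i_X^!\BQ[1])*(i^!\BQ[2]).
\]
Both terms lie in $\CP(T)$, by (i) applied to $X$ and to $S$.
\end{proof}

We prove by induction on $d$ that $\CP(S)$ contains all $N\geq 0$ when $\dim S\leq d$. Let $j:U\ra S$ be a dense open subset with complement $i$. By induction, $i_*i^*N\in\CP(S)$. The triangle $j_!j^*N\ra N\ra i_*i^*N$ and its rotation then show that
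\begin{equation}\label{birational}
N\in\CP(S)\iff j_!j^*N\in\CP(S).
\end{equation}
Taking for $U$ a disjoint union of irreducible open sets, and pushing forward from the components of $S$, we reduce to the case where $S$ is integral. Let $\eta$ be its generic point.

By Lemma \ref{spread}, every $Q\geq 0$ over $\eta$ extends to some $N\geq 0$ over $S$. Call $Q$ \emph{good} if $N\in\CP(S)$. By \eqref{birational} and continuity, this does not depend on $N$, and good objects are stable under extensions, direct factors and $[-1]$. So it suffices to treat $Q=\Phi(\BM)$ with $\BM$ a lattice, a torus or an abelian variety.

Let $\pi:S'\ra S$ be an alteration with $S'$ integral, and suppose that $\pi^*Q$ is good for $S'$. Then $Q$ is good. Indeed, choose an extension $N'\geq 0$ of $\pi^*Q$ which vanishes outside the preimage of an open set over which $\pi$ is finite. Then $\pi_*N'$ is a $1$-motive $\geq 0$, it lies in $\CP(S)$, and $Q$ is a direct factor of its generic fibre.

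By de Jong's theorem \cite[Theorems 4.1 and 8.2]{dJ1}, we can choose $S'$ regular, with function field containing any given finite extension. So lattices and tori are good by Lemma \ref{regular} (i).

An abelian variety is an isogeny factor of the Jacobian $J$ of a pointed smooth projective geometrically connected curve $C$ of genus $\geq 2$. There is a regular alteration $S'$ over which $C$ extends to a projective semi-stable curve with geometrically connected fibres and regular total space (\cite[Proposition 5.11]{dJ2}, \cite[Lemma 4.6]{PL2}). By \eqref{curve}, $\Phi(J)$ is a direct factor of the generic fibre of the motive in Lemma \ref{regular} (ii). So it is good, and Proposition \ref{comparison} is proved.

\step{Construction of the t-structure}

We return to general $S$ and $\Lambda$.

\begin{lemma}\label{vanishing}
Let $M\leq 0$ and $N\geq 0$. Assume that at each point $s\in S$ we have $M_s\leq -1$ or $N_s\geq 1$. Then $\Hom(M,N)=0$.
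\end{lemma}
\begin{proof}
At each geometric point, one of the stalks of $H^0(M/\ell)$ and $H^{-1}(N/\ell)$ is zero. By Lemma \ref{modl} we may therefore take $\Lambda=\BQ$. By continuity and Lemma \ref{spread} (ii), the objects, the hypotheses and any given morphism descend to a scheme of finite type over $\BZ$. So we may assume that $S$ is such a scheme.

On $S[1/\ell]$, the groups $\Hom(R_\ell M,R_\ell N[n])$ vanish for $n\leq 0$; for $n=0$ this is seen on stalks. By Proposition \ref{comparison}, the groups $\Hom(M,N[n])$ vanish for $n\leq 0$ on $S[1/2]$, $S[1/3]$ and $S[1/6]$. Mayer--Vietoris concludes.
\end{proof}

The lemma contains the orthogonality axiom, and boundedness is clear on generators. We construct truncations by noetherian induction. Let $M\in\DA^1_c(S,\Lambda)$. By Lemma \ref{spread} (i) there is a nonempty open subset $j:U\ra S$ with $j^*M\in A_U*B_U$, where $A_U\leq 0$ and $B_U\geq 1$. On the complement $i:Z\ra S$ we have $i^*M\in A_Z*B_Z$ with the same bounds, by induction. Thus
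\[
M\in j_!A_U*j_!B_U*i_*A_Z*i_*B_Z.
\]
Lemma \ref{vanishing} gives $\Hom(i_*A_Z,j_!B_U[1])=0$. Exchanging the two middle terms yields a truncation triangle for $M$. This constructs the t-structure. Statement \ref{strata} follows from Lemmas \ref{phi} and \ref{spread} (i) by noetherian induction.

Let $\Lambda=\BQ$. The generators of $t^1_{\MM}(S)$ lie in our heart, so our objects $\geq 1$ are $\geq 1$ for $t^1_{\MM}(S)$. Conversely, an object of our heart is pulled back from the heart over a scheme $S_0$ of finite type over $\BZ$. By \ref{strata} and \cite[Theorem 4.1 (ii)]{PL2}, the latter lies in the heart of $t^1_{\MM}(S_0)$. Pullback preserves generators, so our objects $\leq 0$ are $\leq 0$ for $t^1_{\MM}(S)$. This completes \ref{tstr}.

Pullbacks and the $R_\ell$ are t-exact by definition. An object killed by all $R_\ell$ is both $\leq 0$ and $\geq 1$, hence zero. For $R_B$, taking stalks reduces us to $S=\Spec\BC$. There, an object of the heart is a successive extension of finite groups and of objects $\Lambda$, $\Lambda(-1)$ and $\Phi(A)$ with $A$ an abelian variety. An isogeny $J\ra A\times A'$ from a Jacobian exhibits $\Phi(A\times A')$ as an extension of a finite group by $\Phi(J)$. Finally $R_B\Phi(J)$ lies in degree $0$ by \eqref{curve}. This proves \ref{exact}.

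Over $\BZ[1/\ell]$, statement \ref{tate} is Proposition \ref{comparison}. Over a finitely generated field $k$, spread out $S$, $M$ and $N$ to $f:\mathcal S\ra B$, where $B$ is normal and of finite type over $\BZ[1/\ell]$ with function field $k$, so that $M$ and $N$ stay in the heart. The complex $\CH=f_*\underline{\Hom}(R_\ell M,R_\ell N)$ is constructible and lies in degrees $\geq 0$. Shrink $B$ so that its cohomology sheaves are smooth $\ell$-adic sheaves. For every dense open $B'\subset B$, the Galois group of $k$ surjects onto $\pi_1(B')$. So $H^n(B',\CH)\ra H^n(k,\CH)$ is bijective for $n=0$ and injective for $n=1$. Now apply Proposition \ref{comparison} over each $B'$ and pass to the colimit.

\step{The Hodge realisation}

We prove \ref{hodge}. The category $\DA^1_c(S,\BQ)$ is also generated by the $M(C)(-1)$, with $C$ smooth of relative dimension $\leq 1$ over $S$ \cite[Proposition 1.28]{PL1}. For $f:X\ra S$ proper, adjunction and smooth base change give
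\[
\Hom(M(C)(-1),f_*\BQ[n])=\Hom_{\DA(\BC)}(\BQ(-1),a_*\BQ[n]),
\]
where $a:C\times_SX\ra\Spec\BC$. The same holds for mixed Hodge modules. By resolution of singularities, $a_*\BQ$ lies in the thick subcategory generated by the cohomological motives of smooth projective varieties. So for full faithfulness it suffices to show that, for $Y$ smooth, projective and connected, $R_H$ induces bijections
\[
H^n_{\CM}(Y,\BQ(1))\ra H^n_{\CH}(Y,\BQ(1))
\]
from motivic to absolute Hodge cohomology.

The left side is $\BC^\times\otimes\BQ$ for $n=1$, is $\Pic(Y)_\BQ$ for $n=2$, and is zero otherwise. The right side is an extension of $\Hom(\BQ(-1),H^n(Y))$ by $\Ext^1(\BQ(-1),H^{n-1}(Y))$, computed in graded-polarisable mixed Hodge structures. By weights and semisimplicity, it also vanishes unless $n=1$ or $2$.

For $n=1$, the class of $t\in\BC^\times\setminus\{1\}$ is the extension given by the cohomology of the pair $(\Gm,\{1,t\})$. This description is preserved by $R_H$, so up to normalisation the map is the logarithm $\BC^\times\otimes\BQ\simeq\BC/2\pi i\BQ$. For $n=2$, the map induces the cycle class $\Pic(Y)_\BQ\ra\Hom(\BQ(-1),H^2(Y))$. This is surjective with kernel $\Pic^0(Y)_\BQ$, by the Lefschetz $(1,1)$ theorem. The class of a homologically trivial divisor $D$ factors through cohomology with supports in $|D|$. Its image is therefore the extension of $\BQ(-1)$ by $H^1(Y)$ cut out in $H^1(Y\setminus|D|)$, which is the Abel--Jacobi invariant of $D$ \cite[\S 9]{Ja1}. The Abel--Jacobi map for divisors is bijective, so $R_H$ is fully faithful.

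The two conditions in \ref{hodge} define a thick subcategory, which contains the realisations of the generators. Conversely, let $H$ satisfy them. The essential image of $R_H$ is thick, by full faithfulness, and is stable under extension by zero. By noetherian induction it suffices to treat $H$ on a small smooth connected open subset of $S_{\rm red}$. There $H$ is a successive extension of shifts of polarisable variations $V$ of pure weight $0$, $1$ or $2$ which admit lattices.

In weights $0$ and $2$, the variation has a single Hodge type, so its monodromy is finite. Then $V$ is a direct factor of $e_*\BQ$ or $e_*\BQ(-1)$ for a finite \'etale cover $e$. In weight $1$, it is the first cohomology of an abelian scheme \cite[4.4.3]{De2}. After shrinking, it is then a direct factor of $R^1f_*\BQ$, hence of $f_*\BQ[1]$, for a smooth projective curve $f$. In all cases $V$ lies in the essential image.

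\step{Descent along proper covers}

From now on $\Lambda=\BQ$ and $\ell$ is invertible on all schemes. The next lemma is standard; the argument is that of \cite[\S 3]{Ma}.

\begin{lemma}\label{descent}
Let $\pi:X\ra S$ be proper and surjective, with \v Cech nerve $X_\bullet$. Then $\DA(S,\BQ)\simeq\lim\DA(X_\bullet,\BQ)$. A motive $M$ is dualisable (resp.\ lies in $\MM^1_c$) if $\pi^*M$ has this property.
\end{lemma}
\begin{proof}
Stratify $S$ so that above each stratum $U$ there is a locally closed $U'\subset X$ for which $q:U'\ra U$ is a finite radicial surjection followed by a finite \'etale cover. Then $M|_U$ is a direct factor of $q_*q^*(M|_U)$. This proves the statement about $\MM^1_c$. It also shows that $\BQ_S$ lies in the thick subcategory generated by the image of $\pi_*$.

By the projection formula, it follows that $\pi^*$ is conservative, and that the tower of partial totalisations of a $\pi^*$-split cosimplicial object is pro-constant. So $\pi^*$ preserves its limit. Together with proper base change, these are the hypotheses of the descent criterion dual to \cite[Corollary 4.7.5.3]{Lu}. Finally, dualisability in a limit of symmetric monoidal $\infty$-categories is checked termwise.
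\end{proof}

\begin{lemma}\label{contract}
Let $\pi:X\ra S$ be proper and surjective with geometrically connected fibres. Let $N\in\MM^1_c(X,\BQ)$ be such that $\CF=R_\ell N$ is constant on every geometric fibre. Then $N\simeq\pi^*M$ for some $M\in\MM^1_c(S,\BQ)$.
\end{lemma}
\begin{proof}
Put $\CG=R^0\pi_*\CF$. By proper base change, $\CF$ is constant on a connected geometric fibre exactly when $\pi^*\CG\ra\CF$ is invertible along it. The hypotheses are thus constructible conditions on the base, so we may assume that $S$ is of finite type over $\BZ[1/\ell]$.

Let $p_1,p_2:X\times_SX\ra X$ be the projections. Since the fibres are geometrically connected, both $\Hom(p_1^*\CF,p_2^*\CF)$ and $\End(\CF)$ equal $\End(\CG)$. By \ref{tate}, restriction to the diagonal is therefore a bijection $\Hom(p_1^*N,p_2^*N)\ra\End(N)$. The preimage of the identity realises to the descent datum of $\pi^*\CG$. As $R_\ell$ is exact and faithful on hearts, it is invertible and satisfies the cocycle condition. Hearts are ordinary categories, so no higher coherences are required, and Lemma \ref{descent} applies.
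\end{proof}

\step{Good reduction and conclusion of the proof}

\begin{lemma}\label{reduction}
Let $S$ be normal and connected with function field $F$, and let $\BM=[u:L\ra G]$ be a Deligne $1$-motive over $F$ such that the Galois action on $T_\ell\BM$ factors through $\pi_1(S)$. There are a connected finite \'etale cover $S'\ra S$ and a proper birational morphism $X\ra S'$, with $X$ integral, such that $\BM$ extends to a Deligne $1$-motive over $X$.
\end{lemma}
\begin{proof}
Let $A$ be the abelian part of $\BM$. Passing to a finite \'etale cover, we may assume that $L$, the toric part $\Gm^r$ and $A[\ell^2]$ are split. We use the valuative criterion in the following form. If an $F$-point of a separated $S$-scheme of finite type extends over every discrete valuation ring $V$ of $F$ centred on $S$, then its closure is proper and birational over $S$. We apply this three times, each time replacing the base by the closure.

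First choose a polarisation and a level $\ell^2$ structure on $A$, and take the resulting point of the moduli scheme. It extends over $V$ by the criterion of N\'eron--Ogg--Shafarevich. So we may assume that $A$ extends to an abelian scheme. Next, $G$ is classified by a point of the proper scheme $(A^\vee)^r$, so we may assume that $G$ extends.

Finally, consider the points $u(x)\in G(F)$, for $x$ in a basis of $L$. Let $V'$ be the strict henselisation of $V$, with fraction field $F'$. Since $T_\ell\BM$ is unramified, $u(x)$ is divisible in $G(F')$ by all powers of $\ell$. But $G(F')/G(V')\simeq\BZ^r$. So $u(x)\in G(V')\cap G(F)=G(V)$, and $u$ extends after a last modification.
\end{proof}

We note a consequence of \ref{tate}. Let $S$ be normal, connected and of finite type over $\BZ[1/\ell]$, with generic point $\eta$. If $M,N\in\MM^1_c(S,\BQ)$ have lisse realisations, then
\begin{equation}\label{genericff}
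\Hom(M,N)\simeq\Hom(M_\eta,N_\eta).
\end{equation}
Indeed, after tensoring with $\BQ_\ell$, both sides are the space of Galois equivariant maps between the generic stalks.

We prove \ref{smooth}. Specialisation maps are monoidal natural transformations, hence invertible on dualisable objects. So (a) implies (b). For an abelian scheme $A$, the motive $\Sigma^\infty A_\BQ$ is a direct factor of the dualisable motive $M(A)$ \cite[Theorem 3.3]{AHP}. Hence every $\Phi(\BM)$ is dualisable, as one checks \'etale locally. By Lemma \ref{descent}, (c) implies (a).

Assume (b). Write $S=\lim S_i$ with $S_i$ of finite type over $\BZ[1/\ell]$, and descend $M$ to the heart over $S_0$. We claim that its realisation is lisse on an open subset of some $S_i$ containing the image of $S$. Let $\CF$ be a torsion-free constructible $\BZ_\ell$-lattice in this realisation. On the strict henselisation of $S$ at $\bar s$, the constant sheaf $\CF_{\bar s}$ embeds in $\CF$, with cokernel a constructible quotient of some $\CF/\ell^r$. This quotient descends to an \'etale neighbourhood of $\bar s$ in some $S_i$. Let $\CF'\subset\CF$ be the kernel there. After refining the neighbourhood and increasing $i$, the sheaf $\CF'/\ell$ is constant. Since $\CF'$ is torsion-free, all $\CF'/\ell^m$ are then locally constant. The claim follows by quasi-compactness.

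To prove (c) we may thus assume $S$ of finite type over $\BZ[1/\ell]$, and then normal and connected. Apply Lemma \ref{reduction} to the generic fibre of $M$, and normalise $X$. We obtain an alteration $\pi:X\ra S$ and a Deligne $1$-motive $\BM$ over $X$ such that $\pi^*M$ and $\Phi(\BM)$ are generically isomorphic. By \eqref{genericff} they are isomorphic.

It remains to prove \ref{normal}. The scheme $S$ is a limit of normal connected schemes of finite type over $\BZ[1/\ell]$ with dominant transition maps. Dualisable objects descend to dualisable objects at a finite level, so full faithfulness follows from \eqref{genericff} and continuity.

Given $\BM$ with unramified Tate module, take $e:S'\ra S$ and $\pi:X\ra S'$ as in Lemma \ref{reduction}. Since $S$ is excellent, we may normalise $X$. The realisation of the extension $\Phi(\BM_X)$ is then pulled back from $S'$, because this holds at the generic point. The fibres of $\pi$ are geometrically connected by Zariski's theorem. By Lemmas \ref{contract} and \ref{descent}, $\Phi(\BM_X)\simeq\pi^*M'$ with $M'$ dualisable and in the heart. Then $e_*M'$ is dualisable and in the heart, and $\Phi(\BM)$ is a direct factor of its generic fibre. By full faithfulness, this factor extends to $S$.
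\end{proof}

\begin{rem}
The range in \ref{tate} is optimal. For $S=\Spec\BF_q$ and $M=N=\BZ$, the map is $0\ra\BZ_\ell$ for $n=1$ and $\BQ_\ell/\BZ_\ell\ra 0$ for $n=2$.
\end{rem}

\begin{rem}
For a quasi-compact and quasi-separated scheme, define $\DA^1_c$ as the colimit over noetherian approximations. By \ref{exact} the transition functors are t-exact. So the bounded t-structure and the exactness of pullbacks extend to all such schemes.
\end{rem}

We end by showing that the cover in Theorem \ref{main} \ref{smooth} is needed. The example of Raynaud, Ogus and Gabber \cite[\S 6]{dJO} is an abelian scheme which does not extend across a point of codimension $2$, but it is isogenous to one which does. Our obstruction is global, and survives both isogenies and direct factors.

\begin{prop}\label{example}
Let $p$ be a prime and $W=W(\overline{\BF}_p)$. There are a regular connected scheme $S$ of dimension $3$, separated, flat and of finite type over $W$, and a dualisable $M\in\MM^1_c(S,\BQ)$, such that $M$ is not a direct factor of $\Phi(\BM)$ for any Deligne $1$-motive $\BM$ over $S$.
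\end{prop}

\begin{proof}
Take an indefinite quaternion algebra over $\BQ$ ramified at $p$, and a sufficiently small level prime to $p$. Let $X/W$ be a connected component of Drinfeld's model of the associated Shimura curve, and $A/X$ the universal abelian surface. By the \v Cerednik--Drinfeld theorem \cite[Ch.~III]{BC}, $X$ is a regular projective semi-stable curve. The components of its special fibre are projective lines, each meeting the others in $d=p+1$ points. The dual graph is bipartite, so we can label the components $+$ and $-$ with adjacent labels opposite.

\step{Construction of the base}

Using sections through smooth points, choose a line bundle $L$ on $X$ of degree $\pm 1$ on each component labelled $\pm$. Let $c_\pm:X\ra X_\pm$ be the contraction of the components labelled $\pm$, which exists by \cite[6.7, Proposition 4]{BLR}. Put
\[
P=\Spec_X\bigoplus_{n\in\BZ}L^n,\qquad S_\pm=\Spec_{X_\pm}\bigoplus_{n\in\BZ}c_{\pm*}L^n.
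\]
The $\Gm$-torsor $P$ maps equivariantly to $S_\pm$, isomorphically away from the contracted points. We study $S_+$; the case of $S_-$ is symmetric.

Let $E$ be a component labelled $+$, so that $E^2=-d$. Let $U\subset X$ be the preimage of a small affine neighbourhood of $c_+(E)$, and put $R=\bigoplus_nH^0(U,L^n)$. By the theorem on formal functions, $H^1(U,N)=0$ for every line bundle $N$ of degree $\geq 0$ on $E$. Hence $H^0(U,N)\ra H^0(E,N)$ is surjective for every $N$. After shrinking $U$, the bundle $L$ is thus globally generated and $L^d(E)$ is trivial. So there is $z\in R_{-d}$ with divisor $E$, and
\[
R/zR\simeq\bigoplus_nH^0(\BP^1,\CO(n))=\overline{\BF}_p[x,y].
\]
Since $L$ is ample on $U$, the ring $R_{\geq 0}$ is finitely generated, and $P|_U$ is the complement of $V(R_{>0})$ in $\Spec R$. Since $R_n=zR_{n+d}$ for $n<0$, the ring $R$ is finitely generated.

We claim that $R$ is regular. The radical ideal $I$ of its singular locus is homogeneous, and it contains $R_{>0}$ because $P$ is regular. As $R/zR$ is regular, so is $R$ along $V(z)$, and therefore $1\in I+zR$. Taking degree $0$ parts gives $1\in I+zR_d\subset I$, as claimed. The complement of $P|_U$ in $\Spec R$ has codimension $\geq 2$, since both schemes have the same global functions.

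Let $S$ be obtained by gluing $S_+$ and $S_-$ along $P$. To see that it is separated, consider a valuation ring $V$ of the function field with centres on both $S_+$ and $S_-$. Let $\xi$ be its centre on $X$ and $t$ a generator of $L$ at $\xi$. Since $L$ is generated by its sections relative to $c_+$, we have $t\in V$. Since $L^{-1}$ is generated by its sections relative to $c_-$, we have $t^{-1}\in V$. So $V$ has a centre on $P$, as required.

Let $F$ be the function field of $S$ and $\ell\neq p$. By Zariski--Nagata purity, $\pi_1(P)=\pi_1(S)$. Theorem \ref{main} \ref{normal} therefore gives a dualisable $M\in\MM^1_c(S,\BQ)$ with generic fibre $\Phi(A_F)$.

\step{Abelian schemes over the base}

Suppose that $M$ is a direct factor of $\Phi(\BM)$, and let $B/S$ be the abelian part of $\BM$. Then $A_F$ is an isogeny factor of $B_F$. As $S$ is normal, $B$ admits a polarisation, which defines a morphism $b$ from $S$ to a separated coarse moduli scheme over $W$.

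In characteristic $0$, a polarised abelian scheme over $\Gm$ is isotrivial, since its period map is a holomorphic map from $\BC$ to a bounded domain. So $b$ is constant on the fibres of $P\ra X$ in characteristic $0$. By density, $b$ is $\Gm$-invariant on all of $S$. In particular $b|_P$ factors through a morphism $\bar b$ defined on $X$.

For each component $E$, the scheme $S$ contains the plane $V(z)$, with its scaling action. The complement of the origin in this plane is $P|_E$. An invariant morphism is constant on the plane, so $\bar b$ contracts $E$. Thus $\bar b$ contracts the whole special fibre, which is connected. Since $X$ is proper over $W$, it then maps into an affine open subset, and $\bar b$ is constant on the generic fibre.

Let $\Omega$ be an algebraic closure of $W[1/p]$. We have shown that the fibres of $B$ at the points of $P(\Omega)$ are all isomorphic to one abelian variety $B_0$. Homomorphisms of abelian schemes extend from the generic point over the normal scheme $P$. So $A_x$ is an isogeny factor of $B_0$ for every $x\in X(\Omega)$, and the $A_x$ fall into countably many isomorphism classes. Each class occurs for only countably many $x$, because an abelian surface has only countably many quaternionic and level structures. This contradicts the uncountability of $X(\Omega)$.
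\end{proof}

\end{document}
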